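# Irreducible restrictions to the finite geometric subgroups of classical algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burness, Ghandour and Testerman determined the restricted irreducible modules of a classical algebraic group that remain irreducible on a disconnected maximal geometric subgroup of positive dimension. We remove the hypothesis of positive dimension. We solve the problem for every finite member of the Liebeck–Seitz geometric collection, in every rank and characteristic.

## 1. Introduction

Let $K$ be algebraically closed of characteristic $p\ge0$. Let $G$ be a simple group $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{Spin}_n$ over $K$, with natural module $W$ of dimension $n$. Let $V=L(\lambda)$ be a nontrivial irreducible $p$-restricted module. We write weights either in the fundamental weights $\omega_j$ or in the usual coordinates $\lambda=(\lambda_1,\lambda_2,\dots)=\sum\lambda_j\varepsilon_j$.

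### Previous results

Seitz [S] classified the connected subgroups $H<G$ that are irreducible on $V$; see [CT] for a correction. Burness, Ghandour and Testerman [BGT] treated the disconnected maximal subgroups in the geometric collection $\mathcal C$ of Liebeck and Seitz [LS1]. The almost simple case is in [BGMT]. Burness, Marion and Testerman [BMT] removed maximality, up to a case involving spin modules. All these results, surveyed in [BT], assume $\dim H>0$.

The collection $\mathcal C$ also has finite members. They are the preimages in $G$ of the following groups [LS1; BGT, §2.5].

* The monomial group $(\mathrm O_1\wr S_n)\cap \mathrm{SO}_n$, where $p\ne2$.
* The normalizer of an irreducible $r$-group $R$ of symplectic type, where $n=r^m$ and $r\neq p$ is prime. Here $R$ is $r^{1+2m}$ ($r$ odd) or $4\circ2^{1+2m}$ in $\mathrm{SL}_n$, or $2^{1+2m}_-$ in $\mathrm{Sp}_n$, or $2^{1+2m}_+$ in $\mathrm{SO}_n$. The normalizer induces $\mathrm{Sp}_{2m}(r)$, $\mathrm O^-_{2m}(2)$ or $\mathrm O^+_{2m}(2)$, respectively, on $R/Z(R)$.

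For these groups, the earlier results I know concern particular modules. Guralnick and Tiep [GT] treat the constituents of tensor powers of degree at most three, and show that irreducibility fails for some constituent in degree four. Over $\mathbb C$, degree four for the normalizer of $4\circ 2^{1+2m}$ is decomposed in [ZKGG] and [HWW], and commutants of higher tensor powers are described in [GNW]. For $p=0$, the half-integral weights in (A1) below are known from the theory of petite $K$-types [ABPTV].

### The result

Let $E$ be the preimage in $\mathrm{Spin}_n$ of the diagonal subgroup of the monomial group. For $n=3,5,6,8$, it acts on a (half-)spin module as the group $R$ for $\mathrm{SL}_2=\mathrm{Sp}_2$, $\mathrm{Sp}_4$, $\mathrm{SL}_4$, $\mathrm{SO}_8$, respectively. Its normalizer is the preimage of the monomial group. So the following four cases cover all finite members of $\mathcal C$.

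**Theorem.** *Let $H$ be a finite member of $\mathcal C$, and let $\lambda\neq0$ be $p$-restricted. Then $L(\lambda)|_H$ is irreducible if and only if $\lambda$ is listed below.*

**(A)** *$G=\mathrm{Spin}_n$ with $n=3$ or $n\ge5$, and $H$ monomial:*

* *(A1) $\lambda_1\le\frac32$;*
* *(A2) $n$ is even and $\lambda=(2,1,\dots,1,\pm1)$;*
* *(A3) $n\geq5$, $p\mid n+2$ and $\lambda=(\frac52,\frac12,\dots,\frac12,\pm\frac12)$, with the minus sign only for even $n$.*

**(B)** *$G=\mathrm{SL}_n$ with $n=r^m$, $r$ odd. Up to duality, $\lambda\in\{\omega_1,\omega_2,2\omega_1,\omega_1+\omega_{n-1}\}$, or $r=3$ and $\lambda=\omega_1+\omega_2$.*

**(C)** *$G=\mathrm{SL}_n$ with $n=2^m\ge8$. Up to duality, $\lambda=a\omega_1+\omega_j$ with $0\le a\le2$ and $j\in\{1,2,3,n-2,n-1\}$, or $p=5$ and $\lambda=\omega_1+\omega_4$.*

**(D)** *$G=\mathrm{Sp}_n$ with $n=2^m\ge8$, or $G=\mathrm{Spin}_n$ with $n=2^m\ge16$, and $H$ the normalizer of $R$. Either $\lambda\in\{\omega_1,\omega_2,\omega_3,2\omega_1,3\omega_1,\omega_1+\omega_2\}$, or $(G,p,\lambda)$ is one of*
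$$(\mathrm{Sp}_8,\ 7,\ \omega_1+\omega_4),\qquad(\mathrm{Sp}_{16},\ 5,\ \omega_5),\qquad(\mathrm{Spin}_{16},\ p\ne2,\ \omega_7).$$
*The labelling of the half-spin nodes is fixed in §6.*

Together with [S], [CT] and [BGT], this classifies the irreducible triples $(G,H,V)$ for every maximal subgroup $H\in\mathcal C$, with no assumption on $\dim H$.

To my knowledge, each of the four classifications is new in unbounded rank, even for $p=0$. So are the examples that exist only in special characteristics: the infinite family (A3), the infinite family with $p=5$ in (C), and the two symplectic exceptions in (D). The proofs use no computer calculations or character tables.

## 2. Tools

Write $\mathfrak g$ for the Lie algebra of $G$, $T$ for a maximal torus and $\Delta(\mu)$ for a Weyl module. In all our cases, either $p\ne2$ or $G=\mathrm{SL}_n$. We use the following standard facts.

* **(F1)** $V$ is irreducible for $\mathfrak g$ (Curtis; [J, II.3.15]).
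* **(F2)** For a standard Levi subgroup $L$, the weight spaces of $L(\mu)$ whose weights differ from $\mu$ by sums of roots of $L$ form the irreducible $L$-module of highest weight $\mu$ (Smith; [J, II.2.11]).
* **(F3)** A restricted $L(\mu)$ has the same set of weights as $\Delta(\mu)$ [P].
* **(F4)** In type $A$, let $\mu=a\omega_j+b\omega_k$ be restricted, with $j<k$ and $a,b>0$. The multiplicity of $\mu-\alpha_j-\dots-\alpha_k$ in $L(\mu)$ is $k-j$ if $p\mid a+b+k-j$, and $k-j+1$ otherwise [S, 8.6].
* **(F5)** Let $S=L(\sigma)$ be a (half-)spin module for $\mathrm{Spin}_n$, with $p\nmid 2n$. Then $W\otimes S=L(\varepsilon_1+\sigma)\oplus S'$. Here $S'=S$ for odd $n$, and $S'$ is the other half-spin module for even $n$. This follows from Clifford multiplication and the dimensions in [BGT, §2.3].

For $\mathrm{Sp}_n$ and $\mathrm{Spin}_n$, the Casimir element acts on $\Delta(\mu)$ by $c(\mu)=(\mu,\mu+2\rho)$, where the $\varepsilon_j$ are orthonormal.

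For the rest of this section, let $p\ne2$. Fix a primitive eighth root of unity $\zeta$ and put $i=\zeta^2$. In cases (A), (C) and (D) we shall have a cocharacter $\chi$ with the following properties:

> $(*)$ The weights of $\chi$ on $\mathfrak g$ are $0,\pm2$; $\chi(\zeta)\in H$; $\chi$ is $H$-conjugate to $\chi^{-1}$; and the $H$-conjugates of $d\chi(1)$ span $\mathfrak g$.

Let $\mathcal X$ be the $H$-orbit of $\chi$, and put $C=C_H(\chi)$. Write $V=\bigoplus V_k$ for the grading by $\chi$, and let $h$ be the top degree. By (F1), $V_k\ne0$ exactly for $k=h,h-2,\dots,-h$.

The first lemma adapts an idea of Liebeck and Seitz [LS2]: pass from a finite group to a torus with the same invariant subspaces.

**Lemma 1.** *$V|_H$ is irreducible in each of these cases:*

1. *$h\le3$;*
2. *$h\in\{4,5\}$, and $V_h$ and $V_{h-8}$ have no common $C$-composition factor;*
3. *$h=5$, and $V_5$ and $V_3$ are irreducible $C$-modules of different dimensions.*

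*Proof.* The element $\chi(\zeta)\in C$ separates degrees modulo $8$. An element of $H$ inverting $\chi$ normalizes $C$ and swaps $V_k$ with $V_{-k}$. So in each case no two $V_k$ share a $C$-composition factor. Every $H$-submodule is therefore graded. It is then stable under $d\chi(1)$ and its $H$-conjugates, hence under $\mathfrak g$. Apply (F1). ∎

**Lemma 2.** *Let $G$ be symplectic or orthogonal, take $\chi$ dominant, and put $L=C_G(\chi)$. Then $V_{h-2}$ is a quotient of $\mathfrak g_{-2}\otimes V_h$. Suppose the simple $L$-module of highest weight $\mu$ occurs exactly once in $\mathfrak g_{-2}\otimes V_h$, and $c(\mu)=c(\lambda)$ in $K$. Then it does not occur in $V_{h-2}$.*

*Proof.* Take dual bases $e_j$ of $\mathfrak g_2$ and $f_j$ of $\mathfrak g_{-2}$. By (F1), the action map $\pi:\mathfrak g_{-2}\otimes V_h\to V_{h-2}$ is surjective, and $\iota(v)=\sum f_j\otimes e_jv$ is injective on $V_{h-2}$.

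The Casimir element shows that $2\pi\iota$ acts on a composition factor of highest weight $\mu$ by $c(\lambda)-c(\mu)=0$. If this factor occurred in $V_{h-2}$, it would occur in the generalized kernel of $\pi\iota$, and hence in $\ker\pi\iota$. It would then occur in both $\ker\pi$ and $\operatorname{im}\pi$, a contradiction. ∎

A *matrix coefficient* means any linear combination of functions $g\mapsto f(gv)$, with $v\in V$ and $f\in V^*$.

**Lemma 3.** *Suppose $V|_H$ is irreducible. Let $F$ be a matrix coefficient vanishing to order at least four at $1$, with quartic term $F_4$, a polynomial on $\mathfrak g$. Then $\sum_{\psi\in\mathcal X}F_4(d\psi(1))=0$.*

*Proof.* The operator $\sum_\psi\psi(t)$ commutes with $H$ on $V$, so it is scalar. Since $F(1)=0$, we get $\sum_\psi F(\psi(t))=0$. Take the coefficient of $(t-1)^4$. ∎

**Lemma 4.** *Suppose $V|_H$ is irreducible. Suppose that for some maximal torus and some long root $\theta$, the coordinate $x_\theta$ of the root vector $e_\theta$ satisfies $\sum_{\psi\in\mathcal X} x_\theta(d\psi(1))^4\ne0$. Then $\langle\lambda,\gamma^\vee\rangle\le3$ for all long roots $\gamma$.*

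*Proof.* Take $v\in V_\nu$ and $f\in(V_{\nu+4\theta})^*$. The function $F(g)=f(gv)$ satisfies $F(tgt^{-1})=\theta(t)^4F(g)$ for $t\in T$. Since $\theta$ is long, $F$ vanishes to order at least four, and $F_4=f(e_\theta^{(4)}v)x_\theta^4$. By Lemma 3, the divided power $e_\theta^{(4)}$ kills $V$. By conjugacy this holds for every long root.

Now let $v$ be a highest weight vector. Suppose $\gamma$ is a positive long root of least height with $a=\langle\lambda,\gamma^\vee\rangle\ge4$. Then
$$0=e_\gamma^{(4)}e_{-\gamma}^{(4)}v=\tbinom a4v.$$
So $p>0$, and $\gamma$ is not simple because $\lambda$ is restricted. Choose a simple root $\alpha$ with $(\gamma,\alpha)>0$, and put $\beta=s_\alpha\gamma$. Then $\gamma^\vee=\beta^\vee+\alpha^\vee$. Hence $b=\langle\lambda,\beta^\vee\rangle\le3$ and $a\le b+p-1$.

If $p=3$, then $a\in\{4,5\}$ and $\binom a4\ne0$ in $K$. So $p\ge5$ and $a=p+c$ with $0\le c<b$. The identity
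$$e_\gamma e_{-\gamma}^{k+1}v=(k+1)(a-k)e_{-\gamma}^kv,$$
applied for $k=3,\dots,b$, gives $e_{-\gamma}^bv=0$.

The closed cone $\{X\in\mathfrak g:X^bv=0\}$ is stable under the Borel subgroup. It therefore contains the leading coefficient of the polynomial $\operatorname{Ad}(u_\alpha(t))e_{-\gamma}$, where $u_\alpha$ parametrizes the root subgroup. That coefficient is $\pm e_{-\beta}$. But $e_\beta^be_{-\beta}^bv=(b!)^2v\ne0$. ∎

## 3. The monomial group: proof of (A)

Let $e_1,\dots,e_n$ be an orthonormal basis on which $H$ is monomial, and put $L_{jk}=E_{jk}-E_{kj}$. Let $\chi$ parametrize the subgroup $\mathrm{Spin}_2$ of the plane $\langle e_1,e_2\rangle$. Then $\chi(\zeta)$ is a quarter-turn, and $d\chi(1)$ is a nonzero multiple of $L_{12}$. So $(*)$ holds, with $h=2\lambda_1$. The group $C$ contains the monomial group $H_{n-2}$ of $\mathrm{Spin}_{n-2}$.

### Sufficiency

Case (A1) is Lemma 1(1). That argument also applies to $\mathrm{Spin}_4$.

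In case (A2), $V_4$ and $V_{-4}$ are the $\mathrm{Spin}_{n-2}$-modules with highest weights $(1,\dots,1,\pm1)$, with opposite signs. Both are irreducible for $H_{n-2}$ by (A1). Quarter-turns in disjoint coordinate planes separate all weights with entries in $\{0,\pm1\}$. So the two modules are not isomorphic for $H_{n-2}$, and Lemma 1(2) applies.

In case (A3), $p\nmid n-2$. By (F5), $\mathfrak g_{-2}\otimes V_5$ has two composition factors. Their highest weights are $\lambda-\alpha_1$ and a weight $\mu=(\frac32,\frac12,\dots,\pm\frac12)$. Since $c(\lambda)-c(\mu)=n+2$, Lemma 2 shows that $V_3$ is the first factor. By (A1), $V_5$ and $V_3$ are irreducible for $H_{n-2}$. Their dimensions differ, so Lemma 1(3) applies.

### Necessity

Let $V|_H$ be irreducible. If $n=3$, then $|H/Z(G)|=24$. So $2\lambda_1+1=\dim V\le4$, and (A1) holds.

Let $n\ge5$. Up to a scalar, $X\mapsto(e_1+ie_2,\,X(e_3+ie_4))$ is a long root coordinate. Its fourth powers on the $L_{jk}$, over ordered pairs $(j,k)$, sum to $8$. Lemma 4 gives $\lambda_1+\lambda_2\le3$. Two possibilities outside the list remain.

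**(i) $\lambda$ is $(3,0,\dots,0)$ or $(2,1^k,0,\dots,0)$, where $n$ is odd or $\lambda_{n/2}=0$.**

Put $d=\sum\lambda_j$, so $d\le n/2$ if $n$ is even. The module $V$ occurs in $W^{\otimes d}$ and is stable under conjugation by $\mathrm O_n$. So some $\mathrm O_n$-composition factor $V'$ of $W^{\otimes d}$ restricts to a sum of copies of $V$.

Index the characters of the diagonal group $\{\pm1\}^n$ by subsets $I\subseteq\{1,\dots,n\}$. Those occurring in $V'$ have $|I|\le d$. The space $V'_4\ne0$ is fixed by $\operatorname{diag}(-1,-1,1,\dots,1)$, and $L_{12}$ is nonzero on it. Hence $L_{12}$ is nonzero on some $I$-eigenspace with $|I\cap\{1,2\}|$ even. It maps this eigenspace to the one for $I\triangle\{1,2\}$.

So subsets of sizes $s$ and $s+2\le d$ both occur. By Clifford's theorem, the corresponding characters of $E$ are $H$-conjugate. This forces $s+(s+2)=n$. That is impossible for odd $n$, and for even $n$ it contradicts $d\le n/2$.

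**(ii) $\lambda=(\frac52,\frac12,\dots,\pm\frac12)$ and $p\nmid n+2$.**

Let $S=L(\lambda-2\varepsilon_1)$. It is the only irreducible $E$-module with its $Z(G)$-character. So every $H$-module $Y$ with this central character is $S\otimes M(Y)$, where $M(Y)=\operatorname{Hom}_E(S,Y)$ is a module for $H/E=S_n$. In the Grothendieck group,
$$[\Delta(\lambda)]=[S^2W\otimes S]-[W\otimes S'].$$

As an $H$-module, $S^2W=\langle e_j^2\rangle\oplus\langle e_je_k:j<k\rangle$. Both $M(\langle e_j^2\rangle\otimes S)$ and $M(W\otimes S')$ are induced from linear characters of $S_{n-1}$. They therefore have equally many nonlinear composition factors.

The module $M(\langle e_je_k\rangle\otimes S)$ is induced from a linear character of $S_2\times S_{n-2}$. Up to a sign twist, it is the permutation module on pairs or $\Lambda^2K^n$. In characteristic zero it has two nonlinear constituents. Each has a nonlinear factor modulo $p$, since $A_n$ is nonabelian simple. Thus $\Delta(\lambda)|_H$ has at least two composition factors of dimension greater than $\dim S$.

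The dominant weights below $\lambda$ are $\lambda-\alpha_1$, the weight $\mu$ above, and a spin weight. The first has multiplicity one in both $\Delta(\lambda)$ and $V$. The second has $c(\mu)\ne c(\lambda)$ in $K$. So all $G$-composition factors of $\Delta(\lambda)$ other than $V$ are spin modules. Both large $H$-factors lie in $V$, a contradiction. ∎

## 4. Odd $r$: proof of (B)

Extend $V$ to $\mathrm{GL}_n$, and replace $H$ by $K^\times H=N_{\mathrm{GL}_n}(R)$. Index a basis $e_z$ of $W$ by $z\in\mathbb F_r^m$, and fix a primitive $r$th root of unity $\eta$. The group $R$ is generated by
$$X^ae_z=e_{z+a},\qquad Z^be_z=\eta^{b\cdot z}e_z. \tag{1}$$
The group $H$ contains the affine permutations of the basis, the Fourier transform, and the matrices $\operatorname{diag}(\eta^{Q(z)})$ with $\deg Q\le2$. It is transitive on the nontrivial characters of $R/Z(R)$. We regard weights as functions $\mathbb F_r^m\to\mathbb Z$.

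### Sufficiency

The module $W$ is irreducible for $R$. The module $\mathfrak{sl}_n$ contains each nontrivial character of $R/Z(R)$ exactly once, so it is irreducible for $H$.

The diagonal matrices above separate the weights $\varepsilon_z+\varepsilon_{z'}$, and the affine group is 2-transitive. So $\Lambda^2W$ is irreducible. For $p\neq2$, the only possible proper nonzero submodules of $S^2W$ are $\langle e_z^2\rangle$ and $\langle e_ze_{z'}:z\ne z'\rangle$. The Fourier transform preserves neither.

Now let $r=3$, $m\ge2$ and $\lambda=(2,1,0,\dots)$. The centre of $R$ acts trivially. The common fixed space $Y$ of the $Z^b$ is the sum of the weight spaces whose weights are indicator functions of affine lines. By (F4), $V=\Delta(\lambda)$ and each such space has dimension two. A nonzero translation along the line acts on it with eigenvalues $\eta^{\pm1}$.

Thus $Y$ is a direct sum of one-dimensional spaces $Y_{\langle a\rangle,x}$. Here $\langle a\rangle$ is a direction and $x$ is a character of the translation group with $x(a)\ne1$. In particular $V^R=0$.

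For a quadratic form $Q$, the matrix $\operatorname{diag}(\eta^{Q})$ acts on $Y_{\langle a\rangle,x}$ by $\eta^{2Q(a)}$. So these matrices and the translations separate the summands, and $\mathrm{GL}_m(3)$ permutes the summands transitively. By transitivity on the characters of $R/Z(R)$, a nonzero $H$-submodule meets $Y$. It therefore contains $Y$, and so contains every $R$-eigenspace.

### Necessity

Let $V|_H$ be irreducible. Twist by a power of the determinant so that $d=\sum\lambda_j$ satisfies $0\le d<n$.

**Case $r\nmid d$.** Consider the $n^2$ matrices
$$A_{a,b}e_z=\eta^{2b\cdot(a-z)}e_{2a-z}.$$
They are exactly the elements of $H$ of trace $1$ that invert $R/Z(R)$. So their sum, acting on $V$, is scalar. (This operator is a version of the "anti-identity" of [GNW].)

Summing over $b$ shows that on $V_\mu$ the operator equals $nA_{a,0}$, where $a$ is defined by $da=\sum_z\mu(z)z$. Hence every weight of $V$ is symmetric about some point.

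No level set of a weight has size between $3$ and $n-3$. Otherwise, after complementing and applying the Weyl group, all subsets of some odd size $2t+1$ in that range would be symmetric. With $n=2u+1$, there are at most $n\binom ut$ such symmetric subsets, whereas
$$\binom{2u+1}{2t+1}=n\binom ut\prod_{j=1}^t\frac{2u+1-2j}{2t+3-2j}>n\binom ut .$$

If $n\ge5$, a weight cannot have two level sets of size at most two, since they could be placed with different centres. If $n=3$, it cannot have two singleton level sets. So every weight takes at most two values, and up to duality $\lambda$ is $a\omega_1$, or $a\omega_2$ with $n\ge5$.

In the first case $\lambda-\alpha_1$ takes three values if $a\ge3$. In the second, $\lambda-\alpha_2$ takes at least three values if $a\ge2$. This leaves $\omega_1$, $2\omega_1$ and $\omega_2$.

**Case $r\mid d$.** The normal subgroup $R$ acts nontrivially, so $V^R=0$. Call a weight *balanced* if $\sum\mu(z)z=0$. A balanced weight is trivial on all diagonal elements of $R$. If it is invariant under no nonzero translation, averaging a weight vector over $R$ gives a nonzero fixed vector. So $V$ has no such weight. We use (F3) to find one.

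Suppose $d=0$ and $\lambda\ne\omega_1+\omega_{n-1}$. If $n\ge5$, then $\lambda$ dominates $(1,1,0,\dots,0,-1,-1)$. So $V$ has the forbidden weight $\varepsilon_y+\varepsilon_{-y}-\varepsilon_z-\varepsilon_{-z}$, where $\pm y,\pm z$ are four distinct points. If $n=3$, then $V$ has one of the forbidden weights $\pm(2,-1,-1)$.

Suppose $d>0$, so $m\ge2$. If $\lambda=\omega_d$, take the wedge of the basis vectors in a union of $d/r$ parallel lines. Its weight is balanced. Its translation stabilizer has odd order, so fixes it. Again $V^R\ne0$.

Otherwise $\lambda_1\ge2$ or $\lambda_n<0$. If $\lambda_1\ge2$, then $\lambda$ dominates $(2,1^{d-2},0,\dots)$. If also $d>3$, there are $d-2$ distinct nonzero points with sum zero. Indeed, take pairs $\pm z$, together with one triple $y,y',-y-y'$ with $y,y'$ independent if $d$ is odd. Putting the entry $2$ at the origin and the entries $1$ at these points gives a forbidden weight.

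Hence $\lambda_1\ge2$ implies $d=3$. Dually, $\lambda_n<0$ implies $n-d=3$. These cannot both hold. So up to duality $r=3$, and $\lambda$ is $(3,0,\dots)$ or $(2,1,0,\dots)$. The first is itself a forbidden weight. ∎

## 5. The prime $2$: generalities and proof of (C)

In cases (C) and (D), let $\mathcal P$ be the set of noncentral $P\in R$ with $P^2=-1$. It is a single $H$-orbit and spans $\mathfrak g$. Let $\chi_P(t)$ act by $t^{\pm1}$ on the $\pm i$-eigenspaces of $P$. Then $\chi_P(i)=P$ and $d\chi_P(1)=-iP$.

The element $\chi_P(\zeta)$ conjugates $Q\in R$ to $Q$ or $PQ$, according as $Q$ commutes or anticommutes with $P$. So $(*)$ holds for $\chi=\chi_P$. This also holds for $\mathrm{SL}_4$. In the orthogonal case $\chi_P$ lifts to $\mathrm{Spin}_n$, because $n/2$ is even.

**Lemma 5.** *In the orthogonal case ($m\ge4$), the lifts $\tilde P=\chi_P(i)$ generate a normal subgroup of $H$ that maps isomorphically onto $R$.*

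*Proof.* The central involution $z_0=\chi_P(-1)$ does not depend on $P$. Each element of the preimage $\tilde R$ of $R$ centralizes or inverts $\chi_P$. So $\tilde R/\langle z_0\rangle$ is elementary abelian.

The pairs $\pm P$ are the nonsingular vectors $u$ of the quadratic space $R/Z(R)$. Let $[u]$ be the class of $\tilde P$ in $\tilde R/\langle z_0\rangle$. It suffices to extend $u\mapsto[u]$ to a linear map. Conjugation by $\chi_P(\zeta)$ shows that
$$[u]+[v]=[u+v]\quad\text{for nonsingular }u,v\text{ with }(u,v)=1. \tag{2}$$

Put $[0]=0$. For singular $s\ne0$, put $[s]=[u]+[u+s]$, with $u\in s^\perp$ nonsingular. To see that this is well defined, let $u'$ be another choice. The equations $(w,u)=(w,u')=1$ define an affine subspace of $s^\perp/\langle s\rangle$ of dimension at least $2m-4>m-1$. Its direction space is not totally isotropic, so it contains a nonsingular $w$. By (2),
$$[u]+[u+s]=[w]+[w+s]=[u']+[u'+s].$$

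We now have $[u]+[v]=[u+v]$ for nonsingular $u$, except possibly when $v$ and $u+v$ are both singular. In that case $(u,v)=1$. Choose a nonsingular $w\in v^\perp$, and replace it by $w+v$ if necessary so that $(w,u)=1$. Then
$$[u]+[v]=[u+w]+[w+v]=[u+v].$$
Nonsingular vectors span the space, so the map is linear. ∎

From now on we identify $R$ with this subgroup of $G$.

Noncentral elements of $R$ have Brauer trace zero on $W$. So $W\otimes W$ is the sum of all $n^2$ linear characters of $R$ with the appropriate central character, each occurring once. These characters have order at most two. In particular,
$$S^2W\text{ and }\Lambda^2W\text{ are self-dual }R\text{-modules with no common character.} \tag{3}$$

**Lemma 6.** *If $Z(R)$ acts on $V$ as it does on $W\otimes W$, and $h\ge4$, then $V|_H$ is reducible.*

*Proof.* Here $R$ acts on $V$ by linear characters, and $h$ is even. The group element $P$ fixes $V_4\ne0$, while $d\chi_P(1)$ acts on $V_4$ by $4\ne0$. So some $R$-eigenvector $v$, with character $x$ satisfying $x(P)=1$, has $d\chi_P(1)v\ne0$. The latter vector has character $x'(Q)=[Q,P]x(Q)$.

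Let $y\in W\otimes W$ have character $x$. Then $(P\otimes1)y$ has character $x'$, and $(1\otimes P)y=-(P\otimes1)y$. So one of $x,x'$ occurs in $S^2W$ and the other in $\Lambda^2W$. By (3) they are not $H$-conjugate. Clifford's theorem gives the result. ∎

For the rest of this section, $G=\mathrm{SL}_n$ and $R=\langle i,X^a,Z^b\rangle$, as in (1) with $\eta=-1$.

### Sufficiency in (C)

By Lemma 1(1), we need only treat the weights
$$(3,1),\quad(2,1,1),\quad(3,1,1),\quad 2\omega_1+\omega_{n-2},\quad\text{and }(2,1,1,1)\text{ when }p=5.$$

Take $P=iZ^{(0,\dots,0,1)}$, with eigenspaces $W_+$ and $W_-$. Let $R_-$ act trivially on $W_+$, and on $W_-$ as the group $R$ for dimension $n/2$. Conjugating the generators of $R$ shows that $R_-\le C$.

For $\lambda=2\omega_1+\omega_{n-2}$, the spaces $V_4$ and $V_{-4}$ are subquotients of $S^2W_+\otimes\Lambda^2W_-^*$ and $S^2W_-\otimes\Lambda^2W_+^*$. By (3) for $W_-$, they share no character of $R_-$.

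In the other cases, $V$ is a composition factor of $\Delta(\mu)$ for a partition $\mu\subseteq(3,1,1)$ of size $h$. For $(2,1,1,1)$ with $p=5$, this follows from (F4). That weight has multiplicity $3$ in $\Delta(3,1,1)$ and $2$ in $L(3,1,1)$, while $(2,2,1)$ has multiplicity $1$ in both.

Now $R_-$ acts trivially on $V_h$. The part of $\Delta(\mu)$ in degree $h-8$ has degree four in $W_-$. Its $\mathrm{GL}(W_-)$-character is a sum of Schur functions $s_\nu$ with $\nu\subseteq\mu$ and $|\nu|=4$. So $\nu$ is $(3,1)$ or $(2,1,1)$. But $s_{31}+s_{211}$ is the character of $S^2W_-\otimes\Lambda^2W_-$, which has no nonzero $R_-$-fixed vector by (3).

In every case Lemma 1(2) applies.

### Necessity in (C)

Let $V|_H$ be irreducible. We evaluate the sum in Lemma 3. It is the tensor $\sum P^{\otimes4}$ that governs degree four in [ZKGG].

Let $t=2^s\in\{1,2,4\}$, and enumerate $\mathbb F_2^s$ as $y_1,\dots,y_t$. Put $z_j=(y_j,0,0,\dots)$ and $w_j=(y_j,1,0,\dots)$ in $\mathbb F_2^m$. Let $x=(x_{jk})$ denote the block of a matrix with rows $w_j$ and columns $z_k$.

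Each of the $t^2$ matrices $X^aZ^b$ of size $t$ is the block of exactly $n/t$ of those of size $n$. All other blocks vanish. So for a homogeneous quartic $f(x)$, the sum over $\mathcal X$ equals $(2n/t)\Phi(f)$, where
$$\Phi(f)=\sum_{a,b\in\mathbb F_2^s}f(X^aZ^b).$$
Taking $t=1$, Lemma 4 gives $\lambda_1-\lambda_n\le3$. Normalize so that $\lambda_n=0$.

Let $\mathcal F$ be the space of restrictions of matrix coefficients to the group $\{1+\sum x_{jk}E_{w_j,z_k}\}$. It is stable under translation, hence under $\partial_{jk}=\partial/\partial x_{jk}$.

*Claim 1. If $f\in\mathcal F$ is a quartic $T$-eigenfunction, then $\Phi(f)=0$.*

Lift $f$ to a matrix coefficient $F$ of the same weight. A monomial of this weight in the entries of $g-1$ has degree at least four, with equality only if it involves the $x_{jk}$ alone. So $F_4=f$, and Lemma 3 applies.

*Claim 2. If $\lambda$ has $t$ disjoint pairs of entries $a_j>b_j$, then $\mathcal F$ contains*
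$$\prod_{q\ge1}\det(x_{jk})_{j,k\in I_q},\qquad I_q=\{j:b_j<q\le a_j\}.$$

Take an extremal weight with $a_j$ at $z_j$ and $b_j$ at $w_j$, and a second one obtained by swapping each pair. The module $V$ is a subquotient of $\bigotimes_q\Lambda^{c_q}W$, where $c_q=\#\{j:\lambda_j\ge q\}$. Both weights have multiplicity one there. So the matrix coefficient from the first to the second can be computed in this tensor product, where it is a product of minors. Deleting the indices common to the rows and columns of each minor gives the displayed product, up to sign.

Write $\delta=\det x$, and let $\delta'$ be the minor complementary to $x_{11}$. Claim 2 gives the following elements of $\mathcal F$.

| Row | Pairs of entries of $\lambda$ | $f$ | $\Phi(f)$ |
|---|---|---|---|
| 1 | $(b+2,b)$ twice | $\delta^2$ | $4$ |
| 2 | $(3,1),(2,0)$ | $x_{11}x_{22}\delta$ | $2$ |
| 3 | $(3,0),(3,1)$ | $\partial_{11}(x_{11}\delta^2)=\delta^2+2x_{11}x_{22}\delta$ | $8$ |
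| 4 | $(3,0)$ twice | $\partial_{11}\partial_{22}\delta^3=3\delta^2+6x_{11}x_{22}\delta$ | $24$ |
| 5 | $(1,0)$ four times | $\delta$ | $16$ |
| 6 | $(a+1,1)$ with $a\in\{1,2\}$, and $(1,0)$ three times | $\partial_{11}^{a-1}(x_{11}^a\delta')=ax_{11}\delta'$ | $4a$ |
| 7 | $(2,0)$, and $(1,0)$ three times | $\partial_{11}(x_{11}\delta)=\delta+x_{11}\delta'$ | $20$ |

By Claim 1, none of these configurations occurs, except possibly row 4 when $p=3$ and row 7 when $p=5$.

If $\lambda_1=2$, row 1 shows that up to duality the entry $2$ occurs once. If $\lambda_1=3$, row 2 lets us assume by duality that $2$ is not an entry. If $3$ then occurs twice, row 3 gives $\lambda=3\omega_j$. In that case $p\ne3$, and row 4 gives $j=n-1$.

So up to duality $\lambda=a\omega_1+\omega_j$ with $0\le a\le2$. Suppose $4\le j\le n-3$.

* If $a=0$, row 5 forces $j=n-3$, and $\lambda$ is dual to $\omega_3$.
* If $a\ge1$, row 6 forces $j=4$. For $a=1$, row 7 forces $p=5$. For $a=2$, the weight $(3,1,1,1)$ has size $6$ and $h=6$, so Lemma 6 excludes it.

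This proves (C). ∎

## 6. Symplectic and orthogonal groups: proof of (D)

Put $\ell=n/2$ and $A=\mathbb F_2^{m-1}$. Write $W=W_+\oplus W_+^*$, with dual bases $e_z,e_z^*$ indexed by $A$. We may take $R=\langle R',\sigma\rangle$. Here $R'=\langle i,X^a,Z^b\rangle$ lies in the Levi subgroup $\mathrm{GL}(W_+)$, and $\sigma$ sends $e_z\mapsto e_z^*\mapsto\pm e_z$, with the minus sign in the symplectic case.

Let $T$ be the diagonal torus, and let $\varepsilon_1,\dots,\varepsilon_\ell$ be its weights on $W_+$. This fixes the labelling in the Theorem. Taking $P=i\in R'$ gives $h=\sum\lambda_j$.

### Sufficiency

The nonzero weights with $h\le3$ are the six general ones in (D), together with $\omega_7$ for $\mathrm{Spin}_{16}$. Lemma 1(1) covers them.

The two symplectic exceptions have $h=5$. The group $C$ contains $\chi_Q(\zeta)$ for every $Q\in\mathcal P\cap R'$. These elements induce all transvections on $R'/Z(R')$, and their squares generate $R'$. So modulo scalars they generate $H'=N_{\mathrm{SL}_\ell}(R')$. By Lemma 1(3), it suffices to show that $V_5$ and $V_3$ are irreducible for $H'$ and have different dimensions.

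**The case $\ell=4$, $p=7$, $\lambda=(2,1,1,1)$.** Here $V_5=W_+\otimes\det$ and $\mathfrak g_{-2}=S^2W_+^*$. By (F4), their tensor product has just two composition factors, with highest weights $(2,1,1,-1)$ and $\omega_3=(1,1,1,0)$.

Since $c(\lambda)-c(\omega_3)=35-21=14$, Lemma 2 shows that $V_3$ is the first factor. As an $\mathrm{SL}_4$-module it has top degree $3$, so it is irreducible for $H'$ by Lemma 1(1). The dimensions are $4$ and $36$.

**The case $\ell=8$, $p=5$, $\lambda=\omega_5$.** Here $V_5=\Lambda^5W_+$. The $\mathrm{GL}_8$-dominant weights of $V_3$ are the extremal weight $(1^4,0^3,-1)$ and $(1^3,0^5)$.

By (F2), the multiplicity of the latter is that of the zero weight in the $\mathrm{Sp}_{10}$-module $L(\omega_2)$. For $p=5$ this module has dimension $43$ [BGT, §2.3], so the multiplicity is $3$. By (F4), the same weight has multiplicity $3$ in the $\mathrm{GL}_8$-module $L(1^4,0^3,-1)$.

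So $V_3$ is that module, which for $\mathrm{SL}_8$ is dual to $L(\omega_1+\omega_4)$. By (C), both $V_5$ and $V_3$ are irreducible for $H'$. The dimensions are $56$ and $448$.

### Necessity

Suppose $V|_H$ is irreducible and $h\ge4$. By Lemma 6, $h$ is odd. So $V|_R$ is a multiple of $W$, and $V\cong W\otimes M$ as an $H$-module, where $M=(V\otimes W)^R$. Thus $M$ is irreducible. Taking $R$-fixed points is exact, so:

> **(T1)** At most one $G$-composition factor of $V\otimes W$ has nonzero $R$-fixed vectors.

#### Weights that give fixed vectors

Regard weights as functions on $A$. The group $R\cap T$ is generated by the elements $iZ^b\in\mathcal P$. So the weights trivial on it form the lattice
$$\Gamma=\Big\{\kappa:\ \sum_z(-1)^{b\cdot z}\kappa(z)\in4\mathbb Z\ \text{ for all }b\Big\}.$$
The group $R/(R\cap T)=\{\pm1\}\times A$ acts on weights by signed translations. Call $\kappa\in\Gamma$ *free* if its stabilizer in this group is trivial. By averaging, any module with a free weight has nonzero $R$-fixed vectors.

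**Lemma 7.** *If a Weyl conjugate $\kappa\ne0$ of $\mu$ lies in $\Gamma$, then $L(\mu)^R\ne0$.*

*Proof.* It suffices to show that the stabilizer $R_\kappa$ fixes the extremal vector $v$ of weight $\kappa$. Let $\tau\in R_\kappa\setminus T$. Its translation part is nonzero. After multiplying by a suitable $Z^b$, we may therefore assume $\tau\in\mathcal P$.

Then $\chi_\tau$ takes values in the product of the root $\mathrm{SL}_2$'s for the roots $\varepsilon-\tau\varepsilon$, where $\varepsilon$ runs over the weights of $W$. These roots are orthogonal to $\kappa$, so these subgroups fix $v$. Hence so does $\tau=\chi_\tau(i)$. ∎

The *type* of a weight is the list of absolute values of its nonzero coordinates. Two weights of the same type are Weyl conjugate in each of these situations: $G$ is symplectic; they have a zero coordinate; or they are half-integral with coordinate sums of equal parity.

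For $\ell=4$, the lattice $\Gamma$ contains $(1,1,1,1)$, $(2,2,0,0)$ and the free weights $(3,1,1,-1)$ and $(2,2,2,-2)$.

For $\ell\ge8$, put $\xi_j(z)=(-1)^{z_j}$. Define the functions below on $\mathbb F_2^3\le A$, or on $\mathbb F_2^4\le A$ in the last two rows, which need $\ell\ge16$. Extend them to $A$ by $0$ if they are integral, and by $\frac12$ otherwise. All lie in $\Gamma$, by orthogonality of characters or, in the last row, by direct evaluation.

| $\kappa$ | Type | Free? |
|---|---|---|
| $\frac12$; $\ \frac12(1+\xi_1)$; $\ 1$ | $(\frac12,\dots,\frac12)$; $(1^4)$; $(1^8)$ | no |
| $\kappa_0=\frac12(1+\xi_1+\xi_2)$ | $(\frac32,\frac32,\frac12,\dots)$ | no |
| $\frac12(1+\xi_1+\xi_2+\xi_3)$ | $(2,1^4)$ | yes |
| $\frac12(1+\xi_1+\xi_2+\xi_3+\xi_1\xi_2)$ | $(\frac52,\frac32,\frac12,\dots)$ | yes |
| $\frac12(1+\xi_1+\xi_2+\xi_3-\xi_1\xi_2)$ | $(\frac32,\frac32,\frac32,\frac32,\frac12,\dots)$ | yes |
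| $\frac14(1+\xi_1+\xi_2+\xi_3+\xi_4+\xi_1\xi_2\xi_3\xi_4)$ | $(\frac32,\frac12,\dots)$ | yes |
| $-1$ at $0$; $1$ at the four basis vectors and at their sum | $(1^6)$ | yes |

#### A second test

Let $\Omega=\sum Y_j\otimes Y^j$, for dual bases $Y_j,Y^j$ of $\mathfrak g$. It commutes with $G$ on $V\otimes W$, so it is scalar on $M$. For $\kappa\in\Gamma$, averaging embeds $(V\otimes W)_\kappa^{R_\kappa}$ in $M$. So $\Omega$ is scalar on that space too.

Let $w_\varepsilon\in W$ be a vector of weight $\varepsilon$. For $\varepsilon'\ne\varepsilon$, the $w_{\varepsilon'}$-component of $\Omega(v\otimes w_\varepsilon)$ is a nonzero multiple of $e_{\varepsilon-\varepsilon'}v$ if $\varepsilon-\varepsilon'$ is a root, and is zero otherwise.

If $\kappa$ is free, it follows that $V_{\kappa-\varepsilon}$ is killed by all $e_\alpha$ with $(\alpha,\varepsilon)>0$. By (F1), a nonzero vector with this property has maximal $\varepsilon$-coordinate among the weights of $V$. Hence:

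> **(T2)** If $\kappa$ is free, $\varepsilon$ is a weight of $W$, and $\kappa-\varepsilon$ is a weight of $V$, then $(\kappa,\varepsilon)=\lambda_1+1$.

Recall that $h\ge5$ is odd. In each row below, (F3) and the dominance order show that $\kappa-\varepsilon$ is a weight of $V$. In the half-integral rows its coordinate sum is odd, as required. Each row contradicts (T2).

| Condition on $\lambda$ | Type of $\kappa$ | Type of $\kappa-\varepsilon$ |
|---|---|---|
| $\ell=4$, $\lambda_1\ge3$ | $(3,1,1,1)$ | $(3,1,1)$ |
| $\ell=4$, $\lambda=(2,2,2,1)$ | $(2,2,2,2)$ | $(2,2,2,1)$ |
| $\ell\ge8$, integral, $\lambda_1\ge2$ | $(2,1^4)$ | $(2,1^3)$ |
| $\ell\ge16$, $\lambda_1=1$ | $(1^6)$ | $(1^5)$ |
| half-integral, $\lambda_1\ge\frac52$ | $(\frac52,\frac32,\frac12,\dots)$ | $(\frac52,\frac12,\dots)$ |
| $\lambda_1=\lambda_3=\frac32$ | $(\frac32,\frac32,\frac32,\frac32,\frac12,\dots)$ | $(\frac32,\frac32,\frac32,\frac12,\dots)$ |

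#### The seven remaining cases

The module $L(\lambda+\varepsilon_1)$ is always a composition factor of $V\otimes W$. If $\lambda_1=\dots=\lambda_j=\lambda_{j+1}+1$, then so is $L(\lambda+\varepsilon_{j+1})$. To see this, apply (F2) to the Levi subgroup of type $A_j$, for which $\Lambda^j\otimes\Lambda^1$ has the factor $\Lambda^{j+1}$.

In cases 1–5 we contradict (T1) by exhibiting two factors with $R$-fixed vectors. Unless stated otherwise, the fixed vectors come from Lemma 7.

1. **$\lambda$ is a half-spin weight and $\ell\ge16$.** By (F5), there are factors of types $(\frac32,\frac12,\dots)$ and $(\frac12,\dots,\frac12)$.

2. **$\lambda$ has type $(\frac32,\frac12,\dots)$.** One factor is $L(\lambda+\varepsilon_2)$, whose highest weight is conjugate to $\kappa_0$. By (F5), $V$ is a summand of $S\otimes W$ for a half-spin module $S$. So $S$ is another factor.

3. **$\ell=8$ and $\lambda=(1^7,0)$.** The factors are $L(1^8)$ and $L(2,1^6,0)$. The latter has a free weight of type $(2,1^4)$, by (F3).

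4. **$\ell=8$ and $\lambda=\omega_5$, with $p\ne5$ if $G$ is symplectic.** The factors are $L(2,1^4,0^3)$ and $L(\omega_4)$. In the orthogonal case, the second arises from the contraction $\Lambda^5W\otimes W\to\Lambda^4W$, since these exterior powers are irreducible for $p\neq2$.

   In the symplectic case, $\Delta(\omega_4)\otimes W$ has a Weyl filtration [J, II.4.21] with factors $\Delta(\omega_1+\omega_4)$, $\Delta(\omega_5)$ and $\Delta(\omega_3)$. Their Casimir values are $75$, $65$ and $45$. So $\Delta(\lambda)$ is a direct summand, and $\operatorname{Hom}_G(\Delta(\omega_4),V\otimes W)\ne0$.

5. **$\ell=4$, $\lambda=(2,1,1,1)$ and $p\ne7$.** The factors are $L(3,1,1,1)$ and $L(\omega_4)$. The second arises as in case 4: $\Delta(\omega_4)\otimes W$ has Weyl factors $\Delta(\lambda)$ and $\Delta(\omega_3)$, with Casimir values $35$ and $21$.

In the last two cases we use a weight $\kappa\in\Gamma$ whose stabilizer in $R/(R\cap T)$ is $\{1,\tau\}$, and a nonzero extremal vector $v$ of weight $\kappa-\varepsilon$. The group $R_\kappa$ fixes a vector $v\otimes w_\varepsilon+v'\otimes w_{\tau\varepsilon}$, where $v'$ is extremal of weight $\kappa-\tau\varepsilon$. This is an eigenvector of $\Omega$. So for $\varepsilon'\notin\{\varepsilon,\tau\varepsilon\}$,
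$$e_{\varepsilon-\varepsilon'}v\in K\,e_{\tau\varepsilon-\varepsilon'}v'. \tag{4}$$
Number the coordinates so that $\tau$ swaps $1\leftrightarrow2$, $3\leftrightarrow4$, and so on.

6. **$\ell=4$ and $\lambda=(2,2,1,0)$.** Take $\kappa=(2,2,0,0)$, $\varepsilon=-\varepsilon_3$ and $\varepsilon'=\varepsilon_2$. Apply $e_{2\varepsilon_3}$ to (4). It commutes with $e_{-\varepsilon_2-\varepsilon_4}$ and kills $v'$, so it kills the right side. It sends the left side to $\pm e_{\varepsilon_3-\varepsilon_2}v\ne0$. This is a contradiction.

7. **$\lambda$ has type $(\frac32,\frac32,\frac12,\dots)$.** Take $\kappa=\kappa_0=(\frac32,\frac32,\frac12,\frac12,\frac12,\frac12,\dots)$, $\varepsilon=\varepsilon_3$ and $\varepsilon'=\varepsilon_1$. The operator $e_{\varepsilon_3-\varepsilon_5}$ commutes with both root vectors in (4) and kills $v'$. It sends $v$ to a nonzero extremal vector of weight $\kappa-\varepsilon_5$, on which $e_{\varepsilon_3-\varepsilon_1}$ is nonzero. This again contradicts (4).

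Only the two symplectic exceptions survive. This proves (D) and completes the proof of the Theorem. ∎
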